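# Statistical Neurodynamics for diluted sequence processing networks from arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order parameter equations of the diluted sequence processing network were derived for an initial state that is independent of the uncondensed patterns. We remove this restriction. For binary patterns, any fixed connection probability and any temperature, including zero, we prove that none of the $2^N$ initial states can sustain an overlap above the largest stationary solution $m_*$ of those equations. The value $m_*$ is attained, so it is exactly the best sustainable overlap. In particular, above the predicted capacity ($0.269$ for the fully connected noiseless network) no trajectory or limit cycle follows the stored sequence. The proof shows that, apart from a sparse set of patterns, the crosstalk noise of every trajectory is Gaussian up to one correction of bounded size, and that neither exception can help retrieval in the long run.

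## 1 Introduction

Networks whose Hebbian couplings send each stored pattern to the next are a basic model of temporal association [1]. They have no energy function, so their capacity must be read from the dynamics. Two methods are in use. With the Generating Functional Method, Düring, Coolen and Sherrington found the capacity $\alpha_c\approx0.269$ [2]. Statistical Neurodynamics [3] instead treats the crosstalk as Gaussian noise, and Kawamura and Okada showed that the two methods give the same transients [4]. Recent work extends these calculations to many-body couplings [5] and to general non-reciprocal learning rules [6].

Real networks are far from fully connected. Under extreme asymmetric dilution the dynamics is solvable because different inputs have different ancestors [7]. When a fixed fraction $c$ of the synapses survives, dilution acts like static Gaussian noise on the couplings [8]. Theumann derived the equations for this regime from the generating functional [9]. Zhang and Chen recovered them by Statistical Neurodynamics and supported the Gaussian assumption numerically [10].

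All these calculations describe a typical cue. The same is true of the rigorous state evolution results for iterations with random matrices [11–14]. They do not exclude that some special state, correlated with all the patterns and with the dilution, recalls the sequence better, or recalls it above $\alpha_c$. Disorder-dependent initial conditions have been treated for particular choices in spherical spin glasses [15]. For the static Hopfield model, counting arguments over states give bounds that do not match the predicted capacity [16, 17]. We know of no sharp result that covers all initial states of the sequence network.

Here we prove that the equations of [9, 10] bound every trajectory of the original binary, diluted network, and that the bound is attained.

The proof uses Gaussian conditioning [11, 12], Lindeberg replacement [18], a self-normalized martingale bound [19] and total positivity [20]. Weighing the entropy of a choice against the cost of a deviation is an idea from large deviations for spin glass dynamics [21] and from entropy inequalities on random graphs [22]. Keeping a selected set of patterns binary while making the others Gaussian also appears in equilibrium work on the Hopfield model [23]. The new ingredients are a description of the crosstalk that is uniform in the initial state and the number of steps, and a comparison principle for the order parameters.

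Section 2 defines the model. Section 3 states and proves the bound. Section 4 compares it with the Generating Functional Method and shows that it is attained. Section 5 concludes.

## 2 Model definition

Fix $\alpha>0$, $0<c\le1$ and $T\ge0$. There are $N$ neurons and $P=\lfloor\alpha N\rfloor$ patterns $\xi^\mu\in\{\pm1\}^N$, $\mu\in\mathbb Z_P$, whose entries are independent fair signs. The couplings are

$$J_{ij}=\frac{c_{ij}}{cN}W_{ij},\qquad W_{ij}=\sum_\mu\xi_i^{\mu+1}\xi_j^\mu .$$

Here $c_{ii}=0$, and the $c_{ij}=c_{ji}$, $i<j$, are independent Bernoulli variables of mean $c$. The neurons are updated in parallel:

$$S_i(t+1)=\operatorname{sgn}\big(h_i(t)+T\lambda_i(t)\big),\qquad h(t)=JS(t). \tag{1}$$

The $\lambda_i(t)$ are independent with density $\frac12\cosh^{-2}x$, and ties may be broken in any way. The transfer function $F(u)=\mathbb E\operatorname{sgn}(u+T\lambda)$ is $\tanh(u/T)$ for $T>0$ and $\operatorname{sgn}u$ for $T=0$. The overlaps are

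$$m^\mu(t)=N^{-1}\,\xi^\mu\cdot S(t).$$

Let $\Xi$ be the $P\times N$ pattern matrix and $\Pi$ the cyclic shift, $(\Pi Y)^{\mu+1}=Y^\mu$. Then

$$J=N^{-1}\Xi^\top\Pi\,\Xi+\eta-N^{-1}\operatorname{diag}(W_{ii}), \tag{2}$$

with $\eta_{ii}=0$ and $\eta_{ij}=(c_{ij}-c)W_{ij}/(cN)$. Put $\Delta^2=\alpha(1-c)/c$.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. With $\psi(u)=u^2/(1+u^2)$, let

$$|v|_0=\Big(N^{-1}\sum_i\psi(v_i)\Big)^{1/2}.$$

This satisfies the triangle inequality, and $|v|_0\le|v|/\sqrt N$.

"W.h.p." means with probability tending to one as $N\to\infty$. Constants $C,C_0,C_1,C_2$ depend only on $\alpha$ and $c$. A *Gaussian matrix* has independent $\mathcal N(0,1/N)$ entries, and $g,g'$ denote independent standard normal variables. We fix $C_0\ge1$ such that $\|\Xi\|^2\le C_0N$ w.h.p. On that event, $\sum_\mu m^\mu(t)^2\le C_0$ for every state.

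## 3 Statistical Neurodynamics for arbitrary initial states

The order parameter equations of [9, 10] can be written as

$$\bar m_{t+1}=\mathbb EF(\bar m_t+\sigma_tg),\qquad \bar U_{t+1}=\sigma_t^{-1}\,\mathbb E[gF(\bar m_t+\sigma_tg)],$$
$$\bar p_{t+1}=\alpha+\bar U_{t+1}^2\bar p_t,\qquad\sigma_t^2=\bar p_t+\Delta^2, \tag{3}$$

with $\bar p_0=\alpha$. Let $m_*$ be the largest overlap of a stationary solution of (3), or $0$ if none has positive overlap.

**Theorem 1.** *For every $\varepsilon>0$ there is $K=K(\varepsilon,\alpha,c,T)$ with the following property. For every fixed $k$, w.h.p., all initial states $S(0)\in\{\pm1\}^N$ satisfy*

$$\#\Big\{\mu:\ \max_{0\le t<k}|m^\mu(t)|>m_*+\varepsilon\Big\}\le K .$$

The number $K$ does not depend on $k$. The initial state may be chosen with full knowledge of the patterns, the dilution and the thermal noise.

### 3.1 Signal and crosstalk noise

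Fix a number of steps $k$, an integer accuracy parameter $\ell$, and $0<L\le1$. A set $A\ni0$ of patterns will be kept in binary form. Put

$$A^+=A\cup(A+1),\qquad y_A(t)=\sum_{\mu\in A}m^\mu(t)\,\xi^{\mu+1}.$$

Let $\Lambda_i=(s_i,\lambda_i(0),\dots,\lambda_i(k-1))$, where the $s_i$ are i.i.d. signs used only in Section 4. We call $(\xi^\mu)_{\mu\in A^+}$ and $(\Lambda_i)$ the *retained data*.

A pair $G,G'$ of $N\times k$ matrices is *regular* if $\|G\|,\|G'\|\le2$ and the following holds. For all $\theta^1,\dots,\theta^\ell\in\mathbb R^{A^+}$ with $|\theta^l|^2\le C_0$, the empirical law over $i$ of

$$\Big(\sum_\mu\theta^1_\mu\xi_i^\mu,\ \dots,\ \sum_\mu\theta^\ell_\mu\xi_i^\mu,\ \Lambda_i,\ \sqrt NG_{i\cdot},\ \sqrt NG'_{i\cdot}\Big) \tag{4}$$

is within $1/\ell$ of its nominal law in bounded-Lipschitz distance. In the nominal law the $\xi_i^\mu$ and $\Lambda_i$ are sampled afresh, and the last $2k$ entries are independent standard normal variables.

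We say that $(S(t),h(t))_{t<k}$ is *represented on $A$* if there exist

- an $N\times k$ matrix $E$ with orthonormal columns whose span contains the states,
- a regular pair $G,G'$,
- matrices $R,B,B'$ with $\|R\|\le C_1$ and $\|B\|_F,\|B'\|_F\le C_1\sqrt L$,

such that for all $t<k$:

**(a)** $\big|h(t)-y_A(t)-(GR+\Delta G'+B)E^\top S(t)\big|_0\le1/\ell$;

**(b)** $R^\top R=\alpha\,\mathrm{Id}+E^\top GG^\top E+B'$;

**(c)** for $n=2,\dots,\ell$, at most $C_1N/\log n$ sites have $|h_i(t)+T\lambda_i(t)|\le1/n$.

**Proposition 1.** *There is $C_1=C_1(\alpha,c)$ such that the following holds for all fixed $k,\ell,L$. Let $\mathcal X$ be a set of at most $e^{LN}$ initial states, possibly depending on $\xi^0$ and $(s_i)$. W.h.p., for every trajectory starting in $\mathcal X$ and every set $A_0$ of at most $\ell$ patterns, the trajectory is represented on some $A\supset A_0$.*

Condition (a) says that the remaining crosstalk is Gaussian up to $B$, and (b) is the recursion for its variance. The bound on the corrections does not grow with $k$. The next three subsections prove the proposition.

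### 3.2 Replacement by Gaussian disorder

Let $I=\mathbb Z_P\setminus A^+$ and $X=\Xi_I/\sqrt N$. Let $\Pi_I$ be the cyclic shift of $I$ in the inherited order.

Fix $b\ge1$. A *table* is a family $\tau=(S(t),Y(t),H(t),H'(t))_{t<k}$ with $S(t)\in\{\pm1\}^N$, $Y(t)\in[-b,b]^I$, and $H(t),H'(t)\in\mathbb R^N$ of $\ell^1$ norm at most $C_2N$. Its *defect* is

$$\mathcal E_\tau(X,\eta)=\sum_{t<k}\Big(|XS(t)-Y(t)|_0^2+|X^\top\Pi_IY(t)-H(t)|_0^2+|\eta S(t)-H'(t)|_0^2\Big).$$

We need one event of high probability. Put

$$\Sigma_{ij}=N\operatorname{Var}(\eta_{ij}\mid\Xi)-\Delta^2,\qquad\Sigma'_{ij}=N\operatorname{Cov}(\eta_{ij},\eta_{ji}\mid\Xi).$$

For $i\ne j$ these equal $\frac{1-c}{c}(W_{ij}^2/N-\alpha)$ and $\frac{1-c}{c}W_{ij}W_{ji}/N$.

For distinct ordered pairs $i\neq j$, the $W_{ij}/\sqrt N$ are uncorrelated sums of bounded, cyclically one-dependent terms. Any finite number of them therefore converge, with all moments, to independent $\mathcal N(0,\alpha)$ variables. So each term with four distinct indices contributes $o(1)$ to $\mathbb E\operatorname{tr}(\Sigma\Sigma^\top)^2$, and this trace is $o(N^4)$. The same holds for $\Sigma'$.

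Together with Hoeffding's inequality, this shows that the following event $\Omega_1$, which depends only on the patterns, holds w.h.p. for some $\kappa_N\to0$:

$$\|\Sigma\|+\|\Sigma'\|\le\kappa_NN,\qquad\|\Xi\|^2\le C_0N,\qquad\max|W_{ij}|\le\sqrt N\log N.$$

On $\Omega_1$ we have $\sum W_{ij}^2\le C_0^2N^3$. Apply Hoeffding's inequality to $S'\cdot\eta S$ and take a union bound over $S,S'\in\{\pm1\}^N$. For a suitable $C_2\ge C_0$, w.h.p. $\sum_i|(\eta S)_i|\le C_2N$ for all $S$. Let $\Omega_0$ be the intersection of this event with $\Omega_1$.

**Lemma 1.** *Let $\varepsilon'>0$, and let $\mathcal T$ be a set of tables determined by the retained data. Suppose that for every value of these data, and for independent Gaussian matrices $X$ and $\Gamma$,*

$$\mathbb P\big(\exists\tau\in\mathcal T:\ \mathcal E_\tau(X,\Delta\Gamma)\le\varepsilon'\big)\le e^{-LN}.$$

*Then, in the original network and for $N$ larger than a bound independent of $A$ and $\mathcal T$,*

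$$\mathbb P\big(\Omega_0,\ \exists\tau\in\mathcal T:\ \mathcal E_\tau(X,\eta)=0\big)\le e^{-LN/3}.$$

*Proof.* Put $\gamma=L/\varepsilon'$. Partition the tables by the values of $S$ and by a grid of mesh $\rho$ in the other entries. Choose one member of $\mathcal T$ from each cell that meets it. The resulting set $\mathcal T_0$ has at most $e^{C'N}$ elements, where $C'$ depends on $\rho,k,b$.

On $\Omega_0$, the representative of a table of defect zero has defect at most $Ck\rho^2$. Choose $\rho$ so that this is at most $L/(4\gamma)$, and then $\beta$ so that $\gamma C'/\beta\le L/4$. Define

$$\Phi=\Big(\sum_{\tau\in\mathcal T_0}e^{-\beta N\mathcal E_\tau}\Big)^{\gamma/\beta}.$$

On the event to be estimated, $\Phi\ge e^{-LN/4}$. For Gaussian disorder, $\Phi\le e^{LN/4-\gamma N\min\mathcal E_\tau}$ gives $\mathbb E\Phi\le2e^{-3LN/4}$. It therefore suffices to show that $\mathbb E[1_{\Omega_1}\Phi]$ is at most $e^{o(N)}$ times the Gaussian expectation.

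Since $S$ and $Y$ are bounded, so are the partial derivatives of $N\mathcal E_\tau$ of orders one to three in the entries of $X$ and $\eta$. Hence those of $\Phi$ are $O(\Phi)$, and changing one entry by $u$ multiplies $\Phi$ by $e^{O(|u|)}$.

Consider a centred variable that moves one or two entries by $O(N^{-1/2}\log N)$. By Taylor's formula, replacing it with a normal variable of equal variance multiplies $\mathbb E\Phi$ by $1+O(N^{-3/2}\log^3N)$. Thus $O(N^2)$ such replacements cost a factor $e^{o(N)}$.

Fix $\Xi\in\Omega_1$ and replace all the $c_{ij}-c$ in this way, obtaining $\tilde\eta$. Along the path $\sqrt u\,\tilde\eta+\sqrt{1-u}\,\Delta\Gamma$, Gaussian integration by parts gives

$$\frac{d}{du}\mathbb E\Phi=\frac1{2N}\sum_{i,j}\mathbb E\big[\Sigma_{ij}\,\partial_{ij}^2\Phi+\Sigma'_{ij}\,\partial_{ij}\partial_{ji}\Phi\big].$$

The derivative $\partial_{ij}(N\mathcal E_\tau)$ equals $\sum_t\psi'\big((\eta S(t)-H'(t))_i\big)S_j(t)$. So each second derivative of $\Phi$, divided by $\Phi$, is an average over one or two tables of a bounded number of products $a_ia'_j$ with bounded factors. The right side is therefore $O(\|\Sigma\|+\|\Sigma'\|)\,\mathbb E\Phi=o(N)\,\mathbb E\Phi$.

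Now drop the indicator of $\Omega_1$, and replace the entries of $X$ one at a time with the retained data held fixed. ∎

### 3.3 Crosstalk noise in the Gaussian network

Call the retained data *admissible* if, given them, two independent Gaussian $N\times k$ matrices are regular with probability at least $3/4$.

Fix admissible data. Let $X$ be a Gaussian matrix with $P'$ rows, where $\alpha N/2\le P'\le P$ and $|P'/N-\alpha|\le\sqrt{L/k}$. With $\Pi$ the cyclic shift of these rows, put

$$\hat J=N^{-1}\sum_{\mu\in A}\xi^{\mu+1}(\xi^\mu)^\top+X^\top\Pi X+\Delta\Gamma. \tag{5}$$

**Lemma 2.** *For large $N$ the following hold.*

*(i) Fix $S$, $t$ and $0<r\le1/2$. With probability at least $1-e^{-(4+\alpha)N}$, at most $CN/\log(1/r)$ sites have $|(\hat JS)_i+T\lambda_i(t)|\le r$.*

*(ii) Fix $S(0)$, and fix a set of sites for each time. Run (1) with $\hat J$, resolving ties as $+1$ and reversing the prescribed sites after each update. With probability at least $1-e^{-4LN}$ there are matrices as in Section 3.1 that satisfy (b), and satisfy (a) with zero error for $h(t)=\hat JS(t)$.*

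*Proof of (i).* The variable $\varsigma^2=|XS|^2/N$ is $\chi^2_{P'}/N$, so $\mathbb P(\varsigma^2\le r)\le(Cr)^{P'/2}$. Given $XS$ and $\Gamma$, the vector $\hat JS$ is normal with covariance $\varsigma^2(\mathrm{Id}-SS^\top/N)$.

On any $n\le N/2$ coordinates this covariance has determinant at least $\varsigma^{2n}/2$. If $\varsigma^2>r$, these coordinates all fall in prescribed intervals of length $2r$ with probability at most $\sqrt2\,r^{n/2}$. Sum over the at most $2^N$ sets of coordinates, with $n=\lceil CN/\log(1/r)\rceil$. This proves the claim for small $r$. For the other values of $r$ it is empty once $C$ is increased.

*Proof of (ii).* Let $e_0,e_1,\dots$ be obtained from the states by Gram–Schmidt. If a state lies in the span of the earlier vectors, choose any new orthogonal unit vector. Let $e'_0,e'_1,\dots$ be obtained in the same way from the vectors $\Pi Xe_t$, which are almost surely linearly independent. Write $E,E'$ for the matrices with these columns.

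At step $t$, expose $Xe_t$, then $X^\top e'_t$, then $\Gamma e_t$. Given the earlier products, the block of $X$ orthogonal to all exposed directions is still Gaussian. Fill in the missing components of each new product with independent normal variables. This gives independent Gaussian matrices $Q,G,G'$, with columns $Q_t,G_t,G'_t$, such that

$$Xe_t=Q_t+\sum_{u<t}(G_u\cdot e_t-e'_u\cdot Q_t)\,e'_u,$$
$$X^\top e'_t=G_t+\sum_{u\le t}(e'_t\cdot Q_u-G_t\cdot e_u)\,e_u,\qquad\Gamma e_t=G'_t. \tag{6}$$

Write $\mathcal O$ for any matrix of Frobenius norm at most $C\sqrt L$. We prove three estimates, each of which fails with probability $O(e^{-5LN})$.

*First estimate.* Gaussian isoperimetry [24] states that a Gaussian matrix lies at Frobenius distance more than $\rho$ from a set of probability at least $1/2$ with probability at most $e^{-N\rho^2/2}$. Apply this to the triples $(Q,G,G')$ for which $(G,G')$ is regular and $\|Q^\top Q-\alpha\,\mathrm{Id}\|_F\le2\sqrt L$. We find that $(G,G')$ differs from a regular pair by $\mathcal O$, that $Q^\top Q=\alpha\,\mathrm{Id}+\mathcal O$, and that $\|Q\|,\|G\|\le C$.

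*Second estimate.* The numbers $G_t\cdot e_u$, $u\le t$, are independent $\mathcal N(0,1/N)$ variables. By the chi-square tail bound, they form a matrix $\mathcal O$.

*Third estimate.* We claim that $E'^\top Q=\mathcal O$. This expresses the absence of a retarded self-interaction.

By (6) and induction, the columns of $E'$ lie in the column space of $\tilde Q=[\Pi Q,\dots,\Pi^kQ]$. It suffices to bound the projection of $Q$ on that space.

For a unit vector $\theta\in\mathbb R^{k^2}$, the covariance of $\sqrt N\tilde Q\theta$ is circulant. Its eigenvalues have mean $1$ and are at most $k$, so at least $P'/(2k)$ of them are at least $1/2$. Hence

$$\mathbb P(|\tilde Q\theta|\le2/N)\le(8/N)^{P'/(4k)}.$$

A net of polynomial size, together with $\|Q\|\le C$, shows that the least singular value of $\tilde Q$ is at least $1/N$. The projection is therefore $\tilde Q\Theta$ for some $\Theta$ with $\|\Theta\|_F\le N^2$.

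For a fixed $\Theta$ and $\mu>k$, row $\mu$ of $\tilde Q\Theta$ depends only on earlier rows of $Q$. Integrating out the rows in turn gives

$$\mathbb E\exp\Big(N\sum_{\mu>k}\big[Q_{\mu\cdot}\cdot(\tilde Q\Theta)_{\mu\cdot}-\tfrac12|(\tilde Q\Theta)_{\mu\cdot}|^2\big]\Big)=1.$$

By Markov's inequality and another polynomial net, the sum is at most $7L$ for all $\|\Theta\|_F\le N^2$. The first $k$ rows of $Q$ form a matrix $\mathcal O$, again by the chi-square bound. So the Frobenius norm $\varpi$ of the projection satisfies

$$\varpi^2=\operatorname{tr}(Q^\top\tilde Q\Theta)\le\varpi^2/2+7L+C\sqrt L\,\varpi.$$

This gives $\varpi\le C\sqrt L$, as claimed.

With the three estimates, (6) becomes

$$XE=Q+E'G^\top E+\mathcal O,\qquad X^\top E'=G+\mathcal O.$$

Define $R$ by $\Pi XE=E'R$. Then

$$R^\top R=(XE)^\top XE=\alpha\,\mathrm{Id}+E^\top GG^\top E+\mathcal O,$$

so $\|R\|\le C$, and

$$(X^\top\Pi X+\Delta\Gamma)E=GR+\Delta G'+\mathcal O.$$

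Replacing $(G,G')$ by the nearby regular pair changes only the terms $\mathcal O$. ∎

### 3.4 Crosstalk noise in the diluted network

*Proof of Proposition 1.* Choose $\delta>0$ small in terms of $k,\ell,L$.

*Admissibility.* For fixed $\theta^1,\dots,\theta^\ell$ and Gaussian $G,G'$, the distance between the empirical and nominal laws of (4) has mean $o(1)$, uniformly in the $\theta$'s. Resampling one site changes it by at most $2/N$. By the bounded differences inequality [24], it exceeds $1/(2\ell)$ with probability at most $e^{-\kappa N}$, where $\kappa=\kappa(\ell)>0$.

When $\|\Xi_{A^+}\|^2\le C_0N$, both laws are Lipschitz in the $\theta$'s, so a net of size $(C\ell^2)^{\ell|A^+|}$ suffices. By Markov's inequality and a union bound, w.h.p. the retained data are admissible for all $A$ with $|A|\le2\delta^2N$.

*Choice of $A$.* Work on $\Omega_0$. For a given trajectory let $Y^\mu(t)=\sqrt N\,m^\mu(t)$ and $Y_*^\mu=\max_{t<k}|Y^\mu(t)|$. Then

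$$\sum_{j\ge0}4^j\,\#\{\mu:Y^\mu_*>2^j\}\le\tfrac43\sum_\mu(Y_*^\mu)^2\le2kC_0N.$$

So for some $b=2^j$ with $j\le2kC_0/\delta^2$, at most $\delta^2N/b^2$ patterns have $Y_*^\mu>b$. Let $A$ consist of these patterns together with $A_0\cup\{0\}$. For large $N$, $b^2|A|\le2\delta^2N$.

If $I'\subset I$ and $Y\in[-b,b]^I$, then $\Pi_IY$ and $\Pi_{I'}Y_{I'}$, extended by zero, differ in at most $2|I\setminus I'|$ entries. Hence

$$|\Pi_IY-\Pi_{I'}Y_{I'}|\le3b\sqrt{|I\setminus I'|}. \tag{7}$$

The table $(S,Y_I,X^\top\Pi_IY_I,\eta S)$ has defect zero. By (2), and by (7) applied on $\mathbb Z_P$ to $Y1_{A^c}$, it satisfies

$$|h(t)-y_A(t)-H(t)-H'(t)|_0\le C\delta. \tag{8}$$

*The excluded tables.* Fix $A$ and $b$. Let $\mathcal T$ consist of the tables with $S(0)\in\mathcal X$ for which some fields $h(t)$ satisfy (8) and the sign rule in (1), while $(S,h)$ is not represented on $A$. For inadmissible data let $\mathcal T$ be empty. This set is determined by the retained data. We check the hypothesis of Lemma 1 with $\varepsilon'=\delta^2\psi(\delta)/b^2$.

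Let $X,\Gamma$ be Gaussian, and suppose $\tau\in\mathcal T$ has defect at most $\varepsilon'$. Remove from $I$ every row where $|(XS(t)-Y(t))^\mu|>\delta$ for some $t$. At most $\delta^2N/b^2$ rows are removed. Call the remaining set $I'$, and form $\hat J$ as in (5) from these rows.

We may assume $\|X\|\le C$, which fails with probability at most $e^{-2N}$. Then (7) and (8) give

$$|h(t)-\hat JS(t)|_0\le C\delta. \tag{9}$$

Apply Lemma 2(i) to all $S$, all $I'$ of the allowed size and all $t$, with $r=\sqrt\delta$ and with $r=2/n$ for $4\le n\le\ell$. The total failure probability is at most $e^{-2N}$.

With (9), this gives (c) for small $\delta$; the cases $n=2,3$ are empty for large $C_1$. It also shows that $S(t+1)$ differs from $\operatorname{sgn}(\hat JS(t)+T\lambda(t))$ on at most $CN/\log(1/\delta)$ sites.

For small $\delta$ there are at most $e^{LN}$ choices of $I'$ and these sets of sites. There are at most $e^{LN}$ choices of $S(0)$. Outside probability $e^{-2LN}$, Lemma 2(ii) holds for all these choices at once. By (9), it then represents $(S,h)$ on $A$, which contradicts $\tau\in\mathcal T$.

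So the hypothesis of Lemma 1 holds. For small $\delta$ there are at most $e^{LN/4}$ pairs $(A,b)$, and a union bound finishes the proof. ∎

### 3.5 Order parameter inequalities

The correction $B$ and the other retained patterns will produce an extra field whose law we do not know. We show that no such field improves the signal-to-noise ratio.

Let $\nu=ag+a'\lambda$ with $a>0$ and $a'\ge0$, and let $\xi$ be an independent fair sign. For $z\in\mathbb R$ define

$$M(z)=\mathbb E[\xi\operatorname{sgn}(\xi+z+\nu)],\qquad V(z)=\mathbb E\operatorname{sgn}(\xi+z+\nu),\qquad D(z)=V'(z).$$

**Lemma 3.** *For every real random variable $\zeta$,*

$$(\mathbb EM(\zeta))^2\le M(0)^2\big(1-\mathbb EV(\zeta)^2\big),\qquad\frac{\mathbb ED(\zeta)}{\mathbb EM(\zeta)}\ge\frac{D(0)}{M(0)}.$$

*Proof.* Let $f$ be the density of $\nu$. For $z,x>0$ put $f_\pm(z,x)=f(x-z)\pm f(x+z)$.

A positive kernel $\chi$ is TP$_2$ if $\chi(z,x')/\chi(z,x)$ is nondecreasing in $z$ whenever $x'>x$. This property is preserved by products and by composition of kernels [20]. We check it for $f_\pm$, ignoring positive factors that depend on one variable only.

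For the standard normal density the kernels are $\cosh zx$ and $\sinh zx$. For the density of $\lambda$ they are $(1+uu')/(u+u')^2$ and $1/(u+u')^2$, where $u=\cosh2z$ and $u'=\cosh2x$. In each case the mixed second derivative of the logarithm is positive. Convolution of even densities composes their kernels $f_+$, and likewise their kernels $f_-$. So both kernels of $\nu$ are TP$_2$.

For $z>0$,

$$M=\int_0^1f_+(z,x)\,dx,\quad V=\int_1^\infty f_-(z,x)\,dx,\quad D=f_+(z,1),\quad M'=-f_-(z,1).$$

Hence $M/f_+(z,1)$ is nonincreasing in $z$, and $V/f_-(z,1)$ is nondecreasing. Since $M$ and $D$ are even, the first fact gives $D(z)\ge M(z)D(0)/M(0)$ for all $z$. This proves the second inequality.

Next,

$$\frac{d}{dz}\big(M^2+M(0)^2V^2\big)=2f_+(z,1)f_-(z,1)\Big[\frac{M(0)^2V}{f_-(z,1)}-\frac{M}{f_+(z,1)}\Big].$$

The bracket is nondecreasing, so the even function $M^2+M(0)^2V^2$ has no interior value above both its endpoint values on $[0,\infty]$. Both endpoint values equal $M(0)^2$. Jensen's inequality now gives the first inequality. ∎

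Take $m>0$, $0<v\le1$, $p>0$, and any real random variable $z$ independent of $\xi,g,g',\lambda$. Put

$$S'=\operatorname{sgn}\big(m\xi+z+\sqrt p\,g+\Delta\sqrt v\,g'+T\lambda\big),\qquad U=\mathbb E[gS']/\sqrt p. \tag{10}$$

Call $(m',v',p')$ a *successor* of $(m,v,p)$ if, for some such $z$,

$$m'=\mathbb E[\xi S'],\qquad1\ge v'\ge1-\mathbb E\big(\mathbb E[S'\mid z]\big)^2,\qquad p'\ge\alpha v'+U^2p. \tag{11}$$

For $\bar m>0$, write $(m,v,p)\preceq(\bar m,\bar p)$ if

$$v/m^2\ge1/\bar m^2\quad\text{and}\quad p/m^2\ge\bar p/\bar m^2.$$

Since $v\le1$, this implies $m\le\bar m$.

**Lemma 4.** *If $(m,v,p)\preceq(\bar m_t,\bar p_t)$, then every successor satisfies $(m',v',p')\preceq(\bar m_{t+1},\bar p_{t+1})$.*

*Proof.* The characteristic function of $\lambda$ is $\phi(x)=\prod_{n\ge1}(1+x^2/4n^2)^{-1}$. For $0<a\le1$,

$$\frac{\phi(x)}{\phi(ax)}=\prod_{n\ge1}\Big[a^2+\frac{1-a^2}{1+x^2/4n^2}\Big]$$

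is again a characteristic function. So a larger multiple of $\lambda$ is, in law, a smaller multiple plus an independent variable. The same is true of $g$.

By hypothesis, $(\sqrt p\,g+\Delta\sqrt v\,g'+T\lambda)/m$ therefore has the law of $\nu+\nu'$, where $\nu=(\sigma_tg+T\lambda)/\bar m_t$ and $\nu'$ is independent of $\nu$. Put $\zeta=z/m+\nu'$. Jensen's inequality and Gaussian integration by parts give

$$m'=\mathbb EM(\zeta)>0,\qquad v'\ge1-\mathbb EV(\zeta)^2,\qquad U=\mathbb ED(\zeta)/m.$$

Also $\bar m_{t+1}=M(0)$ and $\bar U_{t+1}=D(0)/\bar m_t$. Lemma 3 yields $v'/m'^2\ge1/\bar m_{t+1}^2$, and

$$\frac{p'}{m'^2}\ge\frac{\alpha v'}{m'^2}+\Big(\frac{\mathbb ED(\zeta)}{\mathbb EM(\zeta)}\Big)^2\frac p{m^2}\ge\frac{\alpha+\bar U_{t+1}^2\bar p_t}{\bar m_{t+1}^2}.\qquad∎$$

Start (3) from $\bar m_0=1$. Its steps are successors with $z=0$ and $v=v'=1$, and $(\bar m_1,1,\bar p_1)\preceq(1,\alpha)$. By Lemma 4, $\bar m_t$ is nonincreasing and $\bar p_t/\bar m_t^2$ is nondecreasing.

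Since $\bar p_t\le\alpha+1$, a positive limit of $\bar m_t$ belongs to a stationary solution. Conversely, a stationary solution with $m>0$ satisfies $(m,1,p)\preceq(1,\alpha)$, so $m\le\bar m_t$ for all $t$. Therefore

$$\bar m_0=1\quad\Longrightarrow\quad\bar m_t\downarrow m_*. \tag{12}$$

### 3.6 Proof of Theorem 1

Suppose that the theorem fails for some $\varepsilon$. Then for every $K$ there is a $k$ for which its conclusion fails with probability not tending to zero.

Apply Proposition 1 to all initial states, with $L=\log2$ and $\ell=Kk$. For each $K$ we obtain a large $N$, a realization with $\|\Xi\|^2\le C_0N$, and a represented trajectory such that

$$|m^{\mu_n}(t_n)|>m_*+\varepsilon,\qquad n=1,\dots,K.$$

The $\mu_n$ are distinct and $t_1\le\dots\le t_K$. We may require that $A$ contain all $\mu_n-j$ with $0\le j<k$. At most $C_0/\varepsilon^2$ of the $t_n$ can coincide, so $t_n\ge n\varepsilon^2/C_0-1$.

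We look backward from each of these times. For $j\le n\varepsilon^2/C_0-1$ put

$$S_{n,j}=S(t_n-j),\qquad\xi_{n,j}=\xi^{\mu_n-j},\qquad\lambda_{n,j}=\lambda(t_n-j),\qquad m_{n,j}=m^{\mu_n-j}(t_n-j).$$

For $j\ge1$, let $y_{n,j}=y_A(t_n-j)-m_{n,j}\xi_{n,j-1}$. This combination of patterns does not contain $\xi_{n,j-1}$.

**The limit $K\to\infty$.** Pass to a subsequence along which the following all converge:

- the joint empirical laws of these vectors and of the images of the $S_{n,j}$ under $GRE^\top$, $\Delta G'E^\top$ and $BE^\top$;
- the normalized matrix elements of $EB'E^\top$ between the states;
- the overlaps, and the coefficient of each $\xi_{n,j}$ in each $y_{n',j'}$;
- the equality relations among the times and among the pattern indices.

Tightness follows from the norm bounds and regularity. We obtain random variables on one probability space, and keep the same names for them. From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of this space.

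Let $\mathcal H$ be the closed linear span of the $S_{n,j}$. The four matrices above define bounded operators $Z,Z',\mathcal B:\mathcal H\to L^2$ and $\mathcal B':\mathcal H\to\mathcal H$. Indeed, inner products of states converge, and second moments of their images can only drop in the limit.

The same argument, applied to finite orthonormal families, carries the Frobenius bounds to the limit. So $\mathcal B$ and $\mathcal B'$ are Hilbert–Schmidt, and hence compact. This is where we use that $C_1$ is independent of $k$.

The limit has three further properties.

1. By regularity, $Z\mathcal H$ and $Z'\mathcal H$ are centred Gaussian spaces. They are independent of each other and of the variables $\xi,y,\lambda$. Moreover $\|Z'f\|=\Delta\|f\|$, and $\|Zf\|^2$ is the limit of $|RE^\top f|^2/N$ for finite combinations $f$ of states.

2. Use (b) and $|G^\top f|^2\ge2f\cdot Gx-|x|^2$ with $x=RE^\top f'$. For all $f,f'\in\mathcal H$,
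$$\|Zf\|^2\ge\alpha\|f\|^2+2\langle f,Zf'\rangle-\|Zf'\|^2+\langle f,\mathcal B'f\rangle. \tag{13}$$

3. By (a) and (c), for $j\ge1$,
$$S_{n,j-1}=\operatorname{sgn}\big(m_{n,j}\xi_{n,j-1}+y_{n,j}+(Z+Z'+\mathcal B)S_{n,j}+T\lambda_{n,j}\big). \tag{14}$$
For every integer $r\ge2$, the argument of the sign lies in $(-1/r,1/r)$ with probability at most $C_1/\log r$.

**The limit $n\to\infty$.** Choose a subsequence along which, for every $j$, $S_{n,j}$ converges weakly in $\mathcal H$ to some $w_j$. This is the frozen part of the state. Put $\tilde S_{n,j}=S_{n,j}-w_j$. Passing to a further subsequence, we have

$$m_{n,j}\to m_j,\qquad\|\tilde S_{n,j}\|^2\to v_j=1-\|w_j\|^2,\qquad\|Z\tilde S_{n,j}\|^2\to p_j.$$

We may also assume that for each $j\ge1$ the pair

$$\big(w_{j-1},\ y_{n,j}+(Z+Z'+\mathcal B)w_j\big) \tag{15}$$

converges in law to a pair $(w,z)$. By compactness, $\mathcal B\tilde S_{n,j}\to0$ and $\mathcal B'\tilde S_{n,j}\to0$ in norm.

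For fixed $j$ the $\xi_{n,j}$ are orthonormal, so they tend weakly to zero. Hence $m_j=\lim\langle\tilde S_{n,j},\xi_{n,j}\rangle$. This and (13) with $f'=0$ give

$$v_j\ge m_j^2,\qquad p_j\ge\alpha v_j. \tag{16}$$

We claim that $\xi_{n,j-1}$, $\lambda_{n,j}$, $Z\tilde S_{n,j}$ and $Z'\tilde S_{n,j}$ become independent of one another and of the pair (15).

It suffices to test bounded Lipschitz functions of these four variables and $y_{n,j}$ against an arbitrary fixed bounded random variable. Replace that variable by its conditional expectation given all the $\xi,y,\lambda$ and the two Gaussian spaces. Then approximate it in $L^1$ by a bounded Lipschitz function of finitely many of these generators. For such a function the claim follows from three facts.

- The variables $Z\tilde S_{n,j}$ and $Z'\tilde S_{n,j}$ tend weakly to zero, so their covariances with the finitely many Gaussian generators vanish. They are independent of the other generators and of $y_{n,j}$.
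- Only boundedly many $t_n$ coincide. For large $n$, $\lambda_{n,j}$ is therefore independent of all the other variables involved.
- The pattern $\xi_{n,j-1}$ is absent from $y_{n,j}$. Its coefficients in any fixed generator are square summable over $n$, because the $\mu_n$ are distinct. So they tend to zero, and removing these terms makes the generators independent of $\xi_{n,j-1}$.

Consequently, the argument of the sign in (14) converges in law to that in (10), with $(m,v,p)=(m_j,v_j,p_j)$. The limit has no atom at zero, by the third property above. Thus $S_{n,j-1}$ converges jointly with the other variables to $S'$, and

$$m_{j-1}=\mathbb E[\xi S'],\qquad\mathbb Ew^2=\|w_{j-1}\|^2=\lim\langle w_{j-1},S_{n,j-1}\rangle=\mathbb E[wS'].$$

If $m_j=0$, then $m_{j-1}=0$. Since $|m_0|\ge m_*+\varepsilon$, every $m_j$ is nonzero. Changing the sign of $\xi$ when necessary, we may work with $|m_j|$.

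Cauchy–Schwarz gives $1-v_{j-1}\le\mathbb E(\mathbb E[S'\mid z])^2$. Also,

$$\langle\tilde S_{n,j-1},Z\tilde S_{n,j}\rangle\to\sqrt{p_j}\,\mathbb E[gS']=Up_j.$$

Taking $f=\tilde S_{n,j-1}$ and $f'=U\tilde S_{n,j}$ in (13) therefore gives

$$p_{j-1}\ge\alpha v_{j-1}+U^2p_j.$$

We have verified (11), so $(|m_{j-1}|,v_{j-1},p_{j-1})$ is a successor of $(|m_j|,v_j,p_j)$.

By (16), $(|m_j|,v_j,p_j)\preceq(1,\alpha)$ for every $j$. Applying Lemma 4 $j$ times gives $|m_0|\le\bar m_j$, where (3) is started from $\bar m_0=1$. Letting $j\to\infty$ and using (12), we obtain $|m_0|\le m_*$. This is a contradiction. ∎

## 4 Generating Functional Method and the upper bound

The generating functional calculation [9] gives (3), with $\bar U_t$ as the one-step response. It also introduces a persistent correlation, which corresponds to $\|w_j\|^2$ above, and determines it from a Gaussian frozen field. For an arbitrary initial state we cannot assume that this field is Gaussian. Lemma 4 makes its law irrelevant.

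To show that the bound is attained, we confirm the prediction of [9, 10] for an ordinary cue. This is a state evolution statement of the familiar type [11–14], and it follows quickly from Proposition 1.

**Theorem 2.** *Let $S_i(0)=s_i\xi_i^0$, where the $s_i$ are i.i.d. signs of mean $\bar m_0$, independent of everything else. For every fixed $t$, in probability, $m^t(t)\to\bar m_t$, and the empirical law of $h(t)-m^t(t)\xi^{t+1}$ converges weakly to $\mathcal N(0,\sigma_t^2)$.*

*Proof.* Fix $k>t$. Apply Proposition 1 to this single initial state, with $A_0=\{0,\dots,k\}$, letting $\ell\to\infty$ and $L\to0$ slowly. It suffices to identify every subsequential limit, taken as in Section 3.6.

Now $\mathcal B=\mathcal B'=0$, and the columns of $\sqrt NG$ converge to independent standard normal variables $g_0,\dots,g_{k-1}$. Condition (b) becomes

$$\|Zf\|^2=\alpha\|f\|^2+\sum_u\langle f,g_u\rangle^2. \tag{17}$$

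Suppose that, in the limit, $S(t)$ is a function of $\xi^t$, $\Lambda$ and the Gaussian variables, with $m^t(t)=\bar m_t$ and $\|ZS(t)\|^2=\bar p_t$. This holds at $t=0$.

By regularity, the limit of $\sum_{\mu\in A\setminus\{t\}}m^\mu(t)\xi^\mu$ is centred and independent of $S(t)$. Its inner product with $S(t)$ is the limit of $\sum_{\mu\in A\setminus\{t\}}m^\mu(t)^2$, which must therefore be zero. So (a) reduces to

$$h(t)=\bar m_t\xi^{t+1}+ZS(t)+Z'S(t).$$

The crosstalk is normal with variance $\bar p_t+\Delta^2$ and is independent of $\xi^{t+1}$. Hence $m^{t+1}(t+1)=\bar m_{t+1}$.

By Gaussian integration by parts, the projection of $S(t+1)$ on the span of the $g_u$ is $\bar U_{t+1}ZS(t)$. Equation (17) gives $\|ZS(t+1)\|^2=\bar p_{t+1}$, which completes the induction. ∎

Define the best mean overlap over $n$ steps by

$$\mathcal M_N(n)=\max_{S(0),\,q}\ \frac1n\sum_{t<n}|m^{q+t}(t)|.$$

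**Corollary.** *For every $\varepsilon>0$ there is $n_0$ such that:*

1. *for every fixed $n\ge n_0$, w.h.p. $|\mathcal M_N(n)-m_*|\le\varepsilon$;*
2. *for every sequence $n_N\ge n_0$, however fast it grows, w.h.p. $\mathcal M_N(n_N)\le m_*+\varepsilon$;*
3. *at $T=0$, w.h.p. $\mathcal M_N(n)\le m_*+\varepsilon$ for all $n\ge n_0$ simultaneously.*

*Proof.* The lower bound follows from Theorem 2 with $\bar m_0=1$ and from (12).

For the upper bounds, take $K$ from Theorem 1 for $\varepsilon/4$. Choose $k\ge4K/\varepsilon$ and $n_0\ge4k/\varepsilon$, and cut time into blocks of length $k$. Call a block bad if the conclusion of Theorem 1 fails for its thermal noise.

The first state of a block is one of the $2^N$ possible initial states, and the patterns $q+t$ within a block are distinct. Hence $\mathcal M_N(n)$ is at most $m_*+3\varepsilon/4$ plus the fraction of bad blocks. Each block is bad with the same probability $o(1)$, so Markov's inequality applies. At $T=0$ the blocks are all good or all bad. ∎

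At zero temperature the threshold is explicit. Put

$$e(x)=\mathbb P(|g|<x),\qquad u(x)=\sqrt{2/\pi}\;\frac{x\,e^{-x^2/2}}{e(x)}.$$

For a stationary solution of (3) with $m>0$, set $x=m/\sigma$. Then $\sigma=e(x)/x$, the response is $u(x)<1$, and $p=\alpha/(1-u(x)^2)$. So $m_*>0$ exactly when $\alpha\le\alpha_c(c)$, where

$$\alpha_c(c)=\max_{x>0}\ \frac{e(x)^2/x^2}{\big(1-u(x)^2\big)^{-1}+(1-c)/c}. \tag{18}$$

Here we used that the ratio is continuous and vanishes as $x\to0$ and as $x\to\infty$. For $c=1$, (18) is the value $0.269$ computed in [2].

## 5 Conclusion and discussion

The order parameter equations of the diluted sequence network determine the best overlap that any initial state can sustain. A specially chosen state can distort the crosstalk, but its entropy of at most $N\log2$ pays for only one correction of bounded size over the whole trajectory. What persists acts as an extra field independent of the signal, and such a field cannot improve the signal-to-noise ratio.

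At $T=0$, the load (18) is thus a sharp threshold over the entire state space. For $\alpha\le\alpha_c(c)$, any fixed number of consecutive patterns can be recalled with overlap at least $m_*-o(1)$, where $m_*>0$. For $\alpha>\alpha_c(c)$, every trajectory and every limit cycle has vanishing long-run mean overlap with the sequence, whatever its length or basin of attraction.

The result has two limits. The constant $K$ comes from a compactness argument and is not explicit. Also, while the upper bound on the mean overlap holds for arbitrarily long times, attainment is proved only for each fixed number of steps. We do not prove that a whole cycle of $\alpha N$ patterns is recalled below capacity.
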